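\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Vibrational entropy and the spectrum at and above the boson peak}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Above the boson peak, the eigenvalue density of undercooled liquids falls logarithmically, with a slope proportional to temperature. This has been attributed to vibrational entropy working against a postulated level repulsion. We derive the law for soft oscillators in an elastic host, in a frozen energy landscape with arbitrary interactions. The counterforce is the disorder of the structural energies, which fixes the constant hitherto fitted. For an exponential density of energies, the logarithm is the first term of a power law with exponent proportional to temperature. At weak coupling, this entropic factor continues through the boson peak. For random couplings of any strength, we obtain the entire spectrum exactly, down to the sound waves.
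\end{abstract}

\maketitle

Glasses have more vibrations at a few meV than their sound waves can account for. This excess, the boson peak, has been traced to fluctuating force constants \cite{schirmacher}, to a nearby instability \cite{grigera,degiuli} and to interacting soft oscillators \cite{gurevich,maurer,moriel,baggioli}. For the most part, these theories take the distribution of force constants as given. One would like to know how the liquid selects it before it freezes.

An experimental clue was found by Buchenau, Wischnewski, Ohl and Fabiani \cite{bwof}. They converted the density of states $g(E)$ into the density $p(\lambda)=g(E)/2E$ of the eigenvalues $\lambda=E^2$. Above the peak, their neutron data follow
\begin{equation}\label{old}
p(\lambda)={\rm const}-\frac{k_BT}{2B}\ln\lambda .
\end{equation}
They explained this by balancing the vibrational entropy against an assumed level repulsion energy $Bp(\lambda)$, with $B$ fitted. The crossover to the sound waves was described by interpolation, and its mechanism was left open. Later work has related vibrational entropy to the thermodynamics and dynamics of the liquid \cite{matyushov,wyart}, and the lowest modes to thermal activation \cite{ji}. We know of no microscopic derivation of eq. (\ref{old}).

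Here we give such a derivation, calculate $B$, and extend the law to higher orders in temperature and through the crossover. The results are eq. (\ref{B}) for the slope, eq. (\ref{whole}) for the peak at weak coupling, and eqs. (\ref{self}) to (\ref{cpa}) for random couplings of any strength.

Note first that ordinary level repulsion cannot supply the factor $T$. In a random-matrix ensemble, the repulsion is a Jacobian and has no energy scale. If one weights any temperature-independent ensemble of dynamical matrices with the classical vibrational partition function, the temperature cancels on normalization. We take the missing energy scale from the structure.

Consider a harmonic host, ordered or disordered, with $N$ mass-weighted displacements $u$ and strains $Au$. Rigid motions are removed, so that $A^TA$ has positive eigenvalues $s$, with density $p_h(s)$. The host contains $M=nN$ oscillators $x_i$. The potential energy $V$ is given by
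\begin{equation}\label{pot}
2V=|Au-Wx|^2+\sum_i k_ix_i^2 .
\end{equation}
The coupling matrix $W$ is arbitrary, and $\kappa$ denotes the square of its operator norm. All densities are counted per host mode.

Let $\Pi$ project on the strains orthogonal to all $Au$, which the host cannot relax. Put $X=W^T\Pi W$ and $K={\rm diag}(k_i)$. The diagonal element $c_i=X_{ii}\le\kappa$ is the Eshelby stiffness \cite{eshelby} which the host adds to oscillator $i$. The other elements of $X$ are the long-range elastic interactions. Integration over $u$ shows that the dynamical matrix has the determinant $\det(A^TA)\det(K+X)$.

Each oscillator has several structural states $a$, with force constants $k_{ia}$. A configuration $(a_1,\dots,a_M)$ has an energy $U$, force constants $k_i=k_{ia_i}$, and the classical equilibrium weight
\begin{equation}\label{weight}
Z^{-1}e^{-U/k_BT}\det(K+X)^{-1/2}.
\end{equation}
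In the glass, $T$ stands for the freezing temperature. The landscape $U$ is for the moment arbitrary. The $k_{ia}$ are frozen random numbers, uniform between 0 and $\Lambda$, and independent of each other and of $U$. Without the determinant, the occupied $k_i$ would be uniformly distributed at every temperature. Any slope of their density $f_i(k)$ is therefore due to vibrational entropy.

This slope can be found exactly. Let $w_{ia}$ be the thermal probability of state $a$ of oscillator $i$ in a given sample, and $w_i$ its value for the state actually occupied. Angular brackets denote the thermal average followed by the average over the frozen disorder, and a subscript $k$ means the condition $k_i=k$. Then
\begin{equation}\label{exact}
-\frac{d\ln f_i}{dk}=\frac12\langle(1-w_i)R_i\rangle_k,
\end{equation}
where $R_i=[(K+X)^{-1}]_{ii}$.

To prove this, write $\Lambda f_i(k)=\sum_a\overline{w_{ia}}$, where the bar is the disorder average at fixed $k_{ia}=k$. We have $w_{ia}=Z_a/(Z_a+Z')$, where $Z_a$ collects the configurations with $a_i=a$ and $Z'$ does not contain $k_{ia}$. Since $\partial\ln\det(K+X)/\partial k_i=R_i$,
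\begin{equation}\label{dw}
\frac{\partial w_{ia}}{\partial k_{ia}}=-\frac12w_{ia}(1-w_{ia})R_{ia},
\end{equation}
with $R_{ia}$ the thermal mean of $R_i$ in state $a$. Averaging and summing over $a$ gives eq. (\ref{exact}).

Because $X$ is positive semidefinite, $1/(k_i+c_i)\le R_i\le1/k_i$. With $m_i(k)=\langle1-w_i\rangle_k$, it follows that
\begin{equation}\label{slope}
\frac{k}{k+c_i}\,\frac{m_i}{2}\le-\frac{d\ln f_i}{d\ln k}\le\frac{m_i}{2}.
\end{equation}
Here $m_i$ is the probability that a second, independent equilibrium configuration of the same sample finds the oscillator in another state. In spin-glass language, it is one minus the local overlap \cite{mpv}.

The passage from force constants to frequencies is simple for $E\gg\sqrt\kappa$. The frequencies are the singular values of the map $(u,x)\mapsto(Au-Wx,K^{1/2}x)$. Removing $W$ at fixed $K$ moves none of them by more than $\sqrt\kappa$. At this resolution, the excess density $p_{ex}=p-p_h$ is $N^{-1}\sum_if_i(\lambda)$. Thus, in any landscape, its logarithmic slope measures the fraction of oscillators which are free to rearrange.

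We now turn to the temperature dependence. Let each oscillator have $Q\ge2$ states, and let
\begin{equation}\label{U}
U=\sum_i\epsilon_{ia_i}+U_{int}.
\end{equation}
The local energies $\epsilon_{ia}$ are independent, with a smooth density $P(\epsilon)$ whose derivative is bounded and integrable. The interaction $U_{int}$ may be any function of the configuration which is independent of the $\epsilon_{ia}$ and $k_{ia}$.

Whatever the interaction, $w_{ia}$ is a Fermi function of $\epsilon_{ia}$, so $w_{ia}(1-w_{ia})=-k_BT\,\partial w_{ia}/\partial\epsilon_{ia}$. An integration by parts, familiar from spin glasses, gives
\begin{equation}\label{parts}
\Lambda f_im_i=k_BT\,b_i(k),\quad
b_i=\sum_a\int d\epsilon\,P'(\epsilon)\,\overline{w_{ia}},
\end{equation}
where the bar now also fixes $\epsilon_{ia}=\epsilon$. The mean of $b_i$ over $0<k<\Lambda$ is $\beta_i=\langle P'/P\rangle$, evaluated at the occupied energy. Eq. (\ref{dw}) and $\int w(1-w)\,d\epsilon=k_BT$ bound $|db_i/d\ln k|$ by $Qk_BT\max|P'|/2$. Hence
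\begin{equation}\label{berr}
|b_i(k)-\beta_i|\le\frac{Q}{2}k_BT\max|P'|\left(1+\ln\frac\Lambda k\right).
\end{equation}
Inserting eq. (\ref{parts}) into eq. (\ref{slope}), we obtain
\begin{equation}\label{B}
-\frac{dp_{ex}}{d\ln\lambda}=\frac{k_BT}{2B},\qquad
\frac1B=\frac n\Lambda\left\langle\frac{P'(\epsilon)}{P(\epsilon)}\right\rangle,
\end{equation}
where the average includes all oscillators. This is eq. (\ref{old}). At the resolution stated above, the only errors are a relative one of at most $\kappa/\lambda$ and the term of order $T^2$ bounded by eq. (\ref{berr}). Neither bound depends on the size of the sample or on $U_{int}$.

For centered Gaussian energies of width $\sigma$, eq. (\ref{B}) reads $B=\Lambda\sigma^2/(n|\langle\epsilon\rangle|)$. So $B$ depends on temperature only through the mean structural energy. For two states and $U_{int}=0$, it tends to $\sqrt\pi\,\sigma\Lambda/n$ for $k_BT\ll\sigma$. A constant $B$, as reported for polybutadiene, and a slowly varying one, as reported for selenium \cite{bwof}, are both compatible with this formula.

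For one important landscape, all orders in $T$ can be summed. Let the $\epsilon_{ia}$ of each oscillator form a Poisson process with density proportional to $e^{\epsilon/k_BT_0}$. This is the extreme-value limit which describes the low states of the random energy model \cite{derrida,bm}; that model has been combined with random entropies before, in another context \cite{km}. Each state carries an independent label, for instance an eigenstrain, with a distribution common to all states. We let $U_{int}$ be any bounded function of the occupied labels. The partition function is finite for $T<T_0$.

Sums over states now become integrals over the Poisson density. For a Fermi function $w$ with any Fermi level,
\[
\int e^{\epsilon/k_BT_0}w(1-w)\,d\epsilon=\frac{T}{T_0}\int e^{\epsilon/k_BT_0}w\,d\epsilon ,
\]
because the boundary terms vanish for $T<T_0$. Therefore
\begin{equation}\label{m}
m_i(k)=m\equiv T/T_0
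\end{equation}
exactly, for every $k$, every coupling and every interaction. Above the peak, $p_{ex}\propto\lambda^{-T/2T_0}$. Eq. (\ref{old}) is the expansion of this power to first order, with $B=k_BT_0\Lambda/n$.

What ends this rise towards low frequency? We answer first for weak coupling, $\kappa\ll\Lambda$ and $\kappa\ll\lambda_D$, where $\lambda_D$ is of the order of the Debye eigenvalue. We keep the real geometry and impose two conditions. The first is
\begin{equation}\label{gamma}
\gamma C\le X\le C/\gamma,\qquad C={\rm diag}(c_i)>0,
\end{equation}
with a fixed $0<\gamma\le1$. It says that no group of oscillators escapes the restoring force of the host. The second is a Debye condition: the projection of each column of $W$ on the strains of the host modes below $s$ has a squared length of at most $\kappa(s/\lambda_D)^{3/2}$.

An example is a simple cubic lattice with scalar displacements. Let each oscillator couple, with its own strength, to one bond of its own plaquette, and let these plaquettes share no bond. The circulations around the plaquettes are mutually orthogonal and lie in the range of $\Pi$, which gives $\gamma=1/4$. The Debye condition follows by counting plane waves.

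We shall show that the spectrum is then that of the host together with the numbers $\lambda_i=k_i+c_i$, and that the entropy acts on these $\lambda_i$. For the landscape of eq. (\ref{m}) and $\lambda<\Lambda$, the result is
\begin{equation}\label{whole}
p(\lambda)=p_h(\lambda)+\frac n\Lambda\left(1-\frac m2\right)
\left(\frac\lambda\Lambda\right)^{-m/2}\Phi(\lambda),
\end{equation}
where $\Phi(\lambda)$ is the fraction of oscillators with $c_i\le\lambda$. Its precise meaning is given by the estimates (\ref{dressed}) and (\ref{count}) below, which hold for any landscape and any size.

The difficulty is that entropy and interactions might make the soft oscillators cluster. This is excluded by the bound
\begin{equation}\label{dilute}
{\rm Prob}(k_j<t\mid\text{all other }k_i)\le\sqrt{t/\Lambda}.
\end{equation}
To see it, insert a nonnegative function $\chi$ of the other force constants into the partial sum $Z_a$ of oscillator $j$. Then $\Lambda\langle\chi\,\delta(k_j-k)\rangle=\sum_a\overline{Z_a[\chi]/Z}$. Since $R_j\le1/k$, the product $\sqrt k\,Z_a[\chi]$ is nondecreasing in $k$, while $Z$ decreases. So the conditional density of $k_j$ is a nondecreasing multiple of the normalized density $1/(2\sqrt{k\Lambda})$. This proves eq. (\ref{dilute}). It also shows that the conditional mean of $c_j/\lambda_j$ is at most $(\pi/2)\sqrt{\kappa/\Lambda}$.

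Eq. (\ref{gamma}) gives $K+X\ge\gamma(K+C)$, and so $R_i\le1/(\gamma\lambda_i)$. The Schur complement formula for $1/R_i$ then yields
\[
0\le\lambda_iR_i-1\le\frac1{\gamma^2\lambda_i}\sum_{j\ne i}\frac{X_{ij}^2}{\lambda_j}.
\]
Eq. (\ref{gamma}) also gives $XC^{-1}X\le X/\gamma$, and so $\sum_jX_{ij}^2/c_j\le c_i/\gamma$. We average at fixed $k_i$ and use eq. (\ref{exact}). With $\lambda=k+c_i$,
\begin{equation}\label{dressed}
0\le-2\frac{d\ln f_i}{d\ln\lambda}-m_i\le\theta\,\frac{c_i}{\lambda},\qquad
\theta=\frac{\pi}{2\gamma^3}\sqrt{\frac\kappa\Lambda}.
\end{equation}
The error in $\ln f_i$, integrated over the whole range, is at most $\theta/2$. For $m_i=m$, normalization gives $\Lambda f_i=(1-m/2)(\lambda/\Lambda)^{-m/2}[1+O(\theta)]$ for $c_i<\lambda<\Lambda+c_i$. The sum over $i$ is the second term of eq. (\ref{whole}).

It remains to compare the spectra. Let ${\cal N}(\lambda)$ be the mean number of true eigenvalues up to $\lambda$, and ${\cal N}_*(\lambda)$ the corresponding number for the host eigenvalues together with the $\lambda_i$. Let $M_\kappa$ be the mean number of oscillators with $k_i<\kappa$. For any resolution $0<\delta\le1/10$,
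\begin{equation}\label{count}
{\cal N}(\lambda_-)-r\le{\cal N}_*(\lambda)\le{\cal N}(\lambda_+)+r,
\end{equation}
where $\lambda_\pm=\lambda\pm10\delta(\lambda+\kappa)$ and
\[
r=M_\kappa\left[\delta^{-7}(\kappa/\lambda_D)^{3/2}+\delta^{-5}(\kappa/\Lambda)^{1/2}\right].
\]
At fixed $\delta$, the error $r$ becomes a vanishing fraction of $M_\kappa$ as $\kappa\to0$. So eq. (\ref{count}) resolves the region $\lambda\sim\kappa$, though not the extreme low-frequency tail.

For the proof, call an oscillator soft and a host mode slow if $k_i$, respectively $s$, is below $\kappa/\delta^2$. As $f_i$ is nonincreasing, there are on average at most $M_\kappa/\delta^2$ soft oscillators. Let $\Pi_<$ and $\Pi_>$ project on the strains of the slow and the fast modes. Substitute $u'=u-A^{-1}\Pi_>Wx$, with the inverse taken on the fast strains. This transformation and its inverse differ from unity by at most $\delta$ in norm, so each eigenvalue changes by at most a factor $(1+\delta)^2$. The potential becomes
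\[
2V=|Au'-\Pi_<Wx|^2+x^T(K+X)x .
\]
We compare it with $2V_*=|Au'|^2+x^T(K+C)x$, whose eigenvalues are counted by ${\cal N}_*$.

Restrict $\Pi_<W/\sqrt\kappa$ to the soft columns, and $(X-C)/\kappa$ to the soft rows and columns. Per soft oscillator, their mean squared Frobenius norms are at most $\delta^{-3}(\kappa/\lambda_D)^{3/2}$ and $\delta^{-1}(\kappa/\Lambda)^{1/2}$. The first bound is the Debye condition. The second follows from eq. (\ref{dilute}) and $\sum_jX_{ij}^2\le\kappa^2$. On average, the two matrices thus have at most $r$ singular values above $\delta$ in total. We require the soft part of $x$ to be orthogonal to the corresponding singular vectors.

Put $\xi^2=x^T(K+\kappa)x$. Then $|x|\le\xi/\sqrt\kappa$, and the part of $x$ which is not soft has a length of at most $\delta\xi/\sqrt\kappa$. On our subspace, therefore,
\[
|\Pi_<Wx|\le2\delta\xi,\qquad|x^T(X-C)x|\le3\delta\xi^2 .
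\]
It follows that $|2V-2V_*|\le6\delta(2V_*+\kappa|x|^2)$. The minimax principle, together with the factor $(1+\delta)^2$, gives eq. (\ref{count}).

Eq. (\ref{whole}) needs no interpolation. The crossover is harmonic: an oscillator cannot be softer than the host which holds it. The excess in $g(E)/E^2$ is proportional to $\lambda^{-(1+m)/2}\Phi(\lambda)$. If $\Phi$ vanishes faster than $\lambda$ at the origin, this has a maximum at a nonzero $\lambda\le\kappa$, the boson peak. Heating can only move it downwards.

In real glasses, the modes near the peak are strongly mixed. We therefore drop the weak coupling and take $W$ to be a full random matrix, with independent centered Gaussian elements of variance $c/N$. There are $2N$ strain components, as in three-dimensional elasticity. We let $N\to\infty$ at fixed $n<1$ and fixed $p_h$, in the landscape of eq. (\ref{m}).

For every $c>0$ and every $U_{int}$, the occupied force constants then have the normalized density $f$ on $(0,\Lambda)$ given by
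\begin{equation}\label{self}
f(k)\propto(k+c_T)^{-m/2},\quad
\frac{c_T}{c}+n\int\frac{c_Tf(k)\,dk}{k+c_T}=1.
\end{equation}
The solution $c_T$ is unique and decreases with temperature. The eigenvalue density is
\begin{equation}\label{full}
p(\lambda)=\frac1\pi{\rm Im}\left[nG+\eta\,G_h(\eta z)\right]_{z=\lambda+i0},
\end{equation}
where $G_h(z)=\int p_h(s)\,ds/(s-z)$, $\eta=1+ncG$ and
\begin{equation}\label{cpa}
G=\int\frac{f(k)\,dk}{k+\Sigma-z},\qquad
\Sigma=\frac c\eta-czG_h(\eta z).
\end{equation}
One takes the solution with $G>0$ for $z<0$ and continues it analytically. Equations of this coherent-potential type are known for prescribed disorder \cite{schirmacher,maurer}. The new element is eq. (\ref{self}), by which the liquid determines the disorder.

We use the theorem of Marchenko and Pastur \cite{mp}. Let $K$ and $\tau$ be prescribed nonnegative diagonal matrices with limiting distributions, that of $K$ being $f$. For $z<0$, the normalized trace of $(K+W^T\tau W-z)^{-1}$ then tends to the positive solution $G$ of the first of eqs. (\ref{cpa}), with
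\[
\Sigma=\lim\frac1N\sum_\alpha\frac{c\tau_\alpha}{1+nc\tau_\alpha G}.
\]
Eliminating $u$ from eq. (\ref{pot}) leads to just this resolvent, with $\tau=1$ on the range of $\Pi$ and $\tau=-z/(s-z)$ on the strain of a host mode. This gives eq. (\ref{cpa}). The diagonal resolvent element of a host mode is $[s/(1+\nu)-z]^{-1}$. Here $\nu$ is the quadratic form of its row of $W$ with the above resolvent, taken without that row. By independence $\nu\to ncG$, which gives eq. (\ref{full}).

The occupied $K$ depends on $W$, so we need these limits uniformly in $K$. The average of a Lipschitz function over the frequencies is Lipschitz in $W$, with constant $O(M^{-1/2})$ in the Frobenius norm. By Gaussian concentration, a fixed deviation from its mean has a probability below $e^{-{\rm const}\,M^2}$ \cite{gz}. A grid of $e^{O(M)}$ points approximates all $K$ to any fixed accuracy, so the convergence is uniform. The same holds for $M^{-1}\ln\det(K+X)$, since the lowest eigenvalue of $X$ tends to $c(1-\sqrt n)^2>0$ \cite{silverstein}. Thus, uniformly in $K$,
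\begin{equation}\label{logdet}
\ln\det(K+X)=\min_t\Big[\sum_i\ln(k_i+t)+M\phi(t)\Big]+o(M),
\end{equation}
with $n\phi(t)=t/c-1-\ln(t/c)$. Indeed, the minimum lies at $t=c/(1+ncG)$, between $(1-n)c$ and $c$. Under a common shift of all $k_i$, both sides therefore have the derivative $MG$ to leading order, and they agree for an infinite shift.

Now multiply the weights by $\exp[h\sum_i\chi(k_i)]$, with a bounded continuous $\chi$, and call their sum $Z(h)$. By eq. (\ref{logdet}), with $t$ on a fine finite grid, $Z(h)$ is to exponential accuracy the largest of finitely many sums in which the determinant has factorized.

These sums follow from an invariance of the Poisson process \cite{ruelle}. Multiplying its Boltzmann factors by independent copies of a positive variable $\zeta$ is equivalent in law to multiplying all of them by $(\overline{\zeta^m})^{1/m}$. Labels independent of $\zeta$ keep their distribution. The same invariance shows that each sum, with all oscillators but one held fixed, is a constant times a positive stable variable of index $m$. The logarithm of that variable has finite variance. By the Efron--Stein inequality \cite{es}, the logarithm of each sum has a variance $O(M)$. With $Z_U=\sum e^{-U/k_BT}$, we conclude that $M^{-1}\ln[Z(h)/Z_U]$ tends in probability to
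\[
\max_t\left[\frac1m\ln\int_0^\Lambda\frac{dk}{\Lambda}\,
\frac{e^{mh\chi(k)}}{(k+t)^{m/2}}-\frac{\phi(t)}2\right].
\]

At $h=0$, the $t$-derivative of the bracket is $[1-t/c-nI(t)]/(2nt)$. Here $I(t)$ is the mean of $1/(1+v)$ over $0<v<\Lambda/t$ with the weight $(1+v)^{-m/2}$. It increases with both $t$ and $m$. Hence the maximum is unique, and its position $c_T$ decreases with $T$. The limit is then differentiable at $h=0$. Since $\ln Z(h)$ is convex, $M^{-1}\sum_i\chi(k_i)$ concentrates at the derivative, $\int f\chi\,dk$. This proves eq. (\ref{self}).

The oscillator term of eq. (\ref{full}) is the power law $f$, shifted by ${\rm Re}\,\Sigma$ and folded with a Lorentzian of half width $|{\rm Im}\,\Sigma|$. The random matrix rounds the entropic law, but the exponent of $f$ remains $-T/2T_0$.

The same solution contains the sound waves. For a Debye host, $p_h=\frac32s^{1/2}\lambda_D^{-3/2}$ below $\lambda_D$. Then $G_h$ is analytic in $\sqrt{-z}$ near zero, with $G_h(0)=3/\lambda_D$. At $z=0$ one has $\Sigma=c_T$ and $\eta=c/c_T$. Put $G_2=\int f\,dk/(k+c_T)^2$ and $y=nc_T^2G_2$. As $y<n<1$, the implicit function theorem applies to eq. (\ref{cpa}) and gives
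\[
G(z)-G(0)=\frac{G_2\,z}{1-y}\left[1+cG_h(cz/c_T)\right]+O(z^2).
\]
Insertion into eq. (\ref{full}) yields
\begin{equation}\label{low}
p=\frac{3\lambda^{1/2}}{2\lambda_T^{3/2}}
\left[1+\frac{5y}{2(1-y)}\Big(1+\frac{3c}{\lambda_D}\Big)\frac{\lambda}{c_T}+O(\lambda^2)\right],
\end{equation}
with $\lambda_T=\lambda_Dc_T/c$. This is a Debye term followed by a positive $E^4$ term in $g(E)$. So $g(E)/E^2$ rises above the Debye level at every coupling strength, before it falls to zero at the top of the spectrum. The vibrational entropy lowers the squared sound velocity and the cutoff $c_T$ of the power law by exactly the same factor.

The theory suggests two experimental tests. The first does not require a flat distribution of the $k_{ia}$. For any density bounded above and away from zero on $(0,\Lambda)$, the weak-coupling proofs apply to the ratio of $f_i$ to that density, with changed constants. In the landscape of eq. (\ref{m}), the excess spectra at two temperatures then obey
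\begin{equation}\label{ratio}
\frac{g_{ex}(E,T_2)}{g_{ex}(E,T_1)}\propto E^{-(T_2-T_1)/T_0}
\end{equation}
on both sides of the boson peak.

The second test is calorimetric. For $W=0$ and $U_{int}=0$, the Poisson sum $S=\sum_ae^{-\epsilon_a/k_BT}(\Lambda/k_a)^{1/2}$ has the Laplace transform $\overline{e^{-tS}}=\exp[-t^m\Gamma(1-m)/(1-m/2)]$, with a suitable zero of energy. The free energy per oscillator is therefore $-k_BT_0\ln[\Gamma(1-m)/(1-m/2)]$, apart from that of a fixed oscillator and terms at most linear in $T$. The specific heat lost on freezing is
\begin{equation}\label{heat}
C_{ex}=nk_Bm\left[\sum_{l=1}^\infty\frac1{(l-m)^2}+\frac1{(2-m)^2}\right].
\end{equation}
For small $m$, this is $(\pi^2/3+1/2)k_B\Lambda$ times the slope $k_BT/2B$. The spectrum thus determines the share of independent oscillators in the calorimetric step.

These are results for a model, and we have not refitted the neutron data. The main physical assumptions are the classical harmonic entropy, the independence of force constants and energies, and a landscape which stays frozen while the oscillators equilibrate in it. In a liquid, the last of these is an approximation. The weak relaxational scattering reported in ref. \cite{bwof} involves double-well potentials and is not explained here.

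In conclusion, the logarithmic eigenvalue density and its proportionality to temperature follow from vibrational entropy acting against disordered structural energies. No level repulsion term has to be postulated. The slope counts the oscillators which can still rearrange, and $B$ is fixed by the distribution of their energies, whatever their interactions. For an exponential density of energies, the logarithm becomes the factor $E^{-T/T_0}$. The elastic host cuts off its rise, and the boson peak marks the place where this happens.

\begin{thebibliography}{99}
\bibitem{schirmacher} W. Schirmacher, G. Diezemann and C. Ganter, Phys. Rev. Lett. {\bf 81}, 136 (1998).
\bibitem{grigera} T. S. Grigera, V. Martin-Mayor, G. Parisi and P. Verrocchio, Nature {\bf 422}, 289 (2003).
\bibitem{degiuli} E. DeGiuli, A. Laversanne-Finot, G. D\"uring, E. Lerner and M. Wyart, Soft Matter {\bf 10}, 5628 (2014).
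\bibitem{gurevich} V. L. Gurevich, D. A. Parshin and H. R. Schober, Phys. Rev. B {\bf 67}, 094203 (2003).
\bibitem{maurer} E. Maurer and W. Schirmacher, J. Low Temp. Phys. {\bf 137}, 453 (2004).
\bibitem{moriel} A. Moriel, E. Lerner and E. Bouchbinder, arXiv:2304.03661.
\bibitem{baggioli} M. Baggioli and B. Cui, arXiv:2606.01593.
\bibitem{bwof} U. Buchenau, A. Wischnewski, M. Ohl and E. Fabiani, arXiv:cond-mat/0407136.
\bibitem{matyushov} D. V. Matyushov and C. A. Angell, J. Chem. Phys. {\bf 126}, 094501 (2007).
\bibitem{wyart} M. Wyart, Phys. Rev. Lett. {\bf 104}, 095901 (2010).
\bibitem{ji} W. Ji, T. W. J. de Geus, M. Popovi\'c, E. Agoritsas and M. Wyart, arXiv:1912.10537.
\bibitem{eshelby} J. D. Eshelby, Proc. R. Soc. London A {\bf 241}, 376 (1957).
\bibitem{mpv} M. M\'ezard, G. Parisi and M. A. Virasoro, {\it Spin Glass Theory and Beyond} (World Scientific, Singapore 1987).
\bibitem{derrida} B. Derrida, Phys. Rev. B {\bf 24}, 2613 (1981).
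\bibitem{bm} J.-P. Bouchaud and M. M\'ezard, J. Phys. A {\bf 30}, 7997 (1997).
\bibitem{km} F. Krzakala and O. C. Martin, arXiv:cond-mat/0203449.
\bibitem{mp} V. A. Marchenko and L. A. Pastur, Math. USSR Sb. {\bf 1}, 457 (1967); J. W. Silverstein and Z. D. Bai, J. Multivariate Anal. {\bf 54}, 175 (1995).
\bibitem{gz} A. Guionnet and O. Zeitouni, Electron. Commun. Probab. {\bf 5}, 119 (2000).
\bibitem{silverstein} J. W. Silverstein, Ann. Probab. {\bf 13}, 1364 (1985).
\bibitem{ruelle} D. Ruelle, Commun. Math. Phys. {\bf 108}, 225 (1987); D. Panchenko and M. Talagrand, arXiv:0708.3641, Sec. 2.
\bibitem{es} B. Efron and C. Stein, Ann. Statist. {\bf 9}, 586 (1981). The variance of a function of independent variables is at most the sum of its mean conditional variances in each variable.
\end{thebibliography}

\end{document}
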